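\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\RG}{R\Gamma}
\newcommand{\cRHom}{R\mathcal{H}om}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\MS}{SS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cl}{cl}
\newcommand{\rMS}{\mathring{\mathrm{SS}}}

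\title{Clean exact Lagrangian intersections and double disk bundles via sheaf quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if two compact exact Lagrangian submanifolds of a cotangent bundle meet cleanly in two components, then each component carries all the homology of the complement of the other. For simply connected components of codimension at least three, in dimension at least six, each Lagrangian is therefore the union of two disk bundles over the components. We also bound the number of degenerate intersection points by the cup-length of the complement of an extremal component. In the opposite direction, we construct clean intersections over hyperbolic $3$-manifolds that are not the critical set of any Morse--Bott function.
\end{abstract}

\section{Introduction}

A guiding principle in symplectic geometry, going back to Arnold, is that intersections of exact Lagrangian submanifolds behave like critical sets of functions. It is usually tested by counting. In this paper we ask whether a clean intersection actually \emph{is} the critical set of a Morse--Bott function. The main theorem and its consequences are stated in Subsection~\ref{subsec:results}.

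\subsection{Clean intersections and Morse--Bott functions}

Let $M$ be a compact connected manifold of dimension $n$ without boundary, and let $\alpha$ be the Liouville form of $T^*M$. For $i=1,2$, let $L_i\subset T^*M$ be a compact connected exact Lagrangian submanifold and choose $f_i\colon L_i\to\bR$ with $df_i=\alpha|_{L_i}$. We call the function $f_{21}=f_2-f_1$ on $L_1\cap L_2$ the \emph{action}. The intersection is \emph{clean} if it is a submanifold with tangent spaces $T_pL_1\cap T_pL_2$. The basic example is the zero-section together with the graph of the differential of a Morse--Bott function.

Building on work of Tamarkin~\cite{Tam} and Guillermou~\cite{Gu12}, Ike~\cite{Ike} proved by microlocal sheaf theory that a clean intersection satisfies
\begin{equation}\label{eq:ike}
\dim H^*(L_1\cap L_2;\bF_2)\ge\dim H^*(M;\bF_2).
\end{equation}
This inequality treats the components as abstract manifolds. A Morse--Bott function also restricts their position in the ambient manifold. For instance, if it has only two critical components, then the manifold is a \emph{double disk bundle}, that is, the union of the two normal disk bundles along their boundaries. This extends Reeb's sphere theorem, and it is the starting point of the topological theory of isoparametric hypersurfaces \cite{Mu,GH}.

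\subsection{Our results}\label{subsec:results}

Our main result is a Lagrangian version of this decomposition. We do not assume that $L_1$ or $L_2$ is Hamiltonian isotopic to the zero-section, which need not be the case by \cite{OAI}.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intromain}
Assume that $L_1$ and $L_2$ intersect cleanly and that $L_1\cap L_2$ has exactly two components $C$ and $C'$. Let $L$ be either $L_1$ or $L_2$. Then the inclusions
\[
C'\hookrightarrow L\setminus C,\qquad C\hookrightarrow L\setminus C'
\]
induce isomorphisms in homology with coefficients in $\bZ[\pi_1(L)]$.
\end{theorem}

\begin{corollary}\label{cor:disk}
Assume moreover that $C$ and $C'$ have codimension at least $3$ in $L$, and that their fundamental groups have no non-trivial perfect normal subgroups. Then the complement of disjoint open tubular neighborhoods of $C$ and $C'$ in $L$ is an $h$-cobordism.

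If also $n\ge6$ and the Whitehead group of $\pi_1(M)$ vanishes, then $L$ is a double disk bundle over $C$ and $C'$. In particular, $L_1\cap L_2$ is the critical set of a Morse--Bott function on $L$.
\end{corollary}

Conversely, a double disk bundle decomposition of $M$ gives such an intersection by taking a graph. For spheres, we find that the left-hand side of \eqref{eq:ike} can take only five values.

\begin{corollary}\label{cor:sphere}
Let $n\ge6$, and assume that $L_1,L_2\subset T^*S^n$ intersect cleanly in two simply connected components, of codimensions $d$ and $d'$. Then
\[
g=\frac{2(n-1)}{d+d'-2}\in\{1,2,3,4,6\},
\]
and the integral homology of each component is free of rank $g$.
\end{corollary}

Focal submanifolds of isoparametric hypersurfaces realize all five values.

Our method applies to degenerate intersections as well. We write $\cl(Y)$ for the largest number of classes of positive degree in $H^*(Y;\bF_2)$ with non-zero product. In Subsection~\ref{subsec:degenerate} we define when a clean component is a \emph{minimum} of the pair $(L_1,L_2)$. The definition is modeled on a Morse--Bott global minimum of a function.

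\begin{theorem}[see Theorem~\ref{thm:cup}]\label{thm:introcup}
If $C$ is a minimum of $(L_1,L_2)$, then $L_1\cap L_2$ contains at least $\cl(L_1\setminus C)+1$ points outside $C$.
\end{theorem}

For example, let $L_1=S^n$ and let $C$ bound a tubular neighborhood of a torus $T^r$ with $r\le n-2$. Then there are at least $r+1$ further points, whereas the cup-length of $S^n$ guarantees only one.

With more components, the analogy with functions fails already in dimension three.

\begin{theorem}[see Theorem~\ref{thm:link}]\label{thm:introlink}
For every compact connected orientable $3$-manifold $M$ without boundary, some Hamiltonian image of the zero-section of $T^*M$ meets the zero-section cleanly in a disjoint union of circles.
\end{theorem}

By Morgan's theorem~\cite{Mo}, a prime orientable $3$-manifold that carries a Morse--Bott function with only critical circles is a graph manifold. So no such function exists when $M$ is hyperbolic.

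Let us sketch the proof of Theorem~\ref{thm:intromain}. Let $F_i$ be the sheaf quantization of $L_i$, and let $a<b$ be the actions of $C$ and $C'$. There is a canonical morphism $T_aF_2\to F_1$, where $T_a$ denotes translation. We compute the Hom space from $F_1$ to its cone $Q$ in two ways. Microlocalizing along $L_1$ gives $H^*(L_1\setminus C)$, and translating up to the level $b$ gives $H^*(C')$. The two computations are related by a single morphism $Q\to D$ of sheaves. We apply the functor $\mu hom$ to this morphism and find that the resulting isomorphism is the restriction map.

\begin{remark}
When a component has codimension $1$ or $2$, we obtain only the homological conclusion of Theorem~\ref{thm:intromain}. We do not decide whether the hypothesis on fundamental groups in Corollary~\ref{cor:disk} is necessary, nor what happens for three components.
\end{remark}

\subsection{Relation to earlier work}

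Floer cohomology for clean intersections goes back to Po\'zniak~\cite{Poz}. For two components, it leads, as does \cite{Ike}, to a long exact sequence relating the cohomology of $C$, $C'$ and $M$. The connecting map counts holomorphic strips and has no a priori relation to the way $C$ and $C'$ are linked in $L_i$. Theorem~\ref{thm:intromain} concerns this linking. In $T^*S^n$, for example, it says that two spherical components of positive dimension have linking number $\pm1$ in each Lagrangian.

The position of a clean intersection has mainly been studied for knots. The closest work is that of Asano--Okamoto~\cite{AO}, who use sheaves to constrain the knot group when a deformed conormal bundle meets the zero-section of $T^*\bR^3$ in a single knot. See their introduction for the earlier literature. They work with the Lagrangian surgery along the knot. Our object $Q$ plays the role of such a surgery, in line with the known relation between clean surgeries and mapping cones~\cite{MW}. Proposition~\ref{prp:sato} below is a version of a known exact sequence \cite{Gu23,Ike,KL}.

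The cup-length estimate of Hofer~\cite{Ho} and Laudenbach--Sikorav~\cite{LS} was refined by Hirschi--Porcelli~\cite{HP}, Blakey~\cite{Bl} and Blakey--Bonciocat~\cite{BB} using stable homotopy theory. Theorem~\ref{thm:introcup} uses a different structure, the cohomology ring of a complement. The proof of Theorem~\ref{thm:introlink} relies on Asimov's construction of round handles~\cite{As}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} collects the results we use from \cite{KS,Gu12,Ike}. Section~\ref{sec:translation} describes how Hom spaces change under translation. In Section~\ref{sec:complement} we prove Theorem~\ref{thm:intromain}, its corollaries, and Theorem~\ref{thm:introcup}. Section~\ref{sec:link} proves Theorem~\ref{thm:introlink} and does not use sheaves.

\section{Preliminaries on microlocal sheaf theory and sheaf quantization}\label{sec:prelim}

Let $\bfk$ be a field. Our notation is that of \cite{KS}.

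\subsection{Microsupports and the functor $\mu hom$ (\cite{KS})}

For a manifold $X$, let $\Db(X)$ be the bounded derived category of sheaves of $\bfk$-vector spaces. No finiteness condition is imposed on stalks. We write $\Hom^j(F,G)=\Hom(F,G[j])$. The microsupport of $F$ is $\MS(F)\subset T^*X$, and $\rMS(F)$ is its part outside the zero-section. We freely use the estimates for microsupports under non-characteristic operations and proper direct images \cite[\S5.4]{KS}. We also use the microlocal Morse lemma \cite[Cor.~5.4.19]{KS}: if $\varphi$ is proper on the support of $F$ and $d\varphi\notin\MS(F)$ on $\{a\le\varphi<b\}$, where $b\le+\infty$, then
\[
\RG(\{\varphi<b\};F)\simto\RG(\{\varphi<a\};F).
\]

The triangulated bifunctor $\mu hom$ takes values in conic objects of $\Db(T^*X)$, and $\mu hom(F,G)$ is supported in $\MS(F)\cap\MS(G)$. Let $q_1,q_2\colon X\times X\to X$ be the projections and $\delta$ the diagonal embedding. Let $\mathring\pi$ be the projection to $X$ from the complement of the zero-section. Sato's distinguished triangle \cite[\S\S4.3--4.4]{KS} reads
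\begin{equation}\label{eq:sato}
\delta^{-1}\cRHom(q_2^{-1}F,q_1^!G)\otimes\omega_\delta\to\cRHom(F,G)\to R\mathring\pi_*\mu hom(F,G)\xrightarrow{+1}.
\end{equation}
For $p\in T^*X$, let $\Db(X;p)$ be the quotient of $\Db(X)$ by the objects whose microsupport does not contain $p$. Then $\mu hom(F,G)_p$ is a bifunctor on $\Db(X;p)$, and by \cite[Thm.~6.1.2]{KS},
\begin{equation}\label{eq:stalk}
\Hom_{\Db(X;p)}(F,G[j])\simeq H^j\mu hom(F,G)_p.
\end{equation}

\subsection{Sheaf quantization (\cite{Gu12,Gu23})}

From now on $X=M\times\bR$. We write $(x,t;\xi,\tau)$ for coordinates on $T^*X$ and set $\Omega_+=\{\tau>0\}$. The symbol $T_c$ denotes the translation $t\mapsto t+c$, as well as its action on $T^*X$ and on sheaves.

Let $\cC\subset\Db(X)$ be the full subcategory of objects $F$ that vanish for $t\ll0$ and for which $\rMS(F)$ is a cone over a compact subset of $\Omega_+$. It is a triangulated subcategory stable under $T_c$. An object $F\in\cC$ is locally constant for $t\gg0$, and we denote its restriction to such a slice $M\times\{t\}$ by $F_+$. For a local system $E$ on $M$, of any rank, $F^E\in\cC$ is the tensor product of $F$ with the pull-back of $E$. Other pull-backs of $E$ are again denoted by $E$.

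Set
\[
\Lambda_i=\{(x,-f_i(x;\xi);\tau\xi,\tau)\mid (x;\xi)\in L_i,\ \tau>0\}.
\]

\begin{theorem}[{\cite[Thm.~26.1]{Gu12}, \cite{Gu23}}]
There is an object $F_i\in\cC$ with $\rMS(F_i)=\Lambda_i$ and $(F_i)_+=\bfk_M$ that is simple along $\Lambda_i$. It is obtained by extension of scalars from an object with the same properties over $\bZ$.
\end{theorem}

The projection $L_i\to M$ is a homotopy equivalence \cite{Ab,Kr,Gu23}. Hence every local system on $L_i$ comes from $M$.

\subsection{The contribution of a clean component (\cite{Ike})}

For $G\in\cC$, the object $\mu hom(F_1,G)|_{\Omega_+}$ is conic and supported in $\Lambda_1$. It therefore descends to an object $\mu(G)$ on $L_1=\Lambda_1/\bR_{>0}$. We obtain a triangulated functor $\mu\colon\cC\to\Db(L_1)$, and \eqref{eq:sato} gives a natural map
\begin{equation}
m_G\colon\Hom^*(F_1,G)\to H^*(\Omega_+;\mu hom(F_1,G))=H^*(L_1;\mu(G)).
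\end{equation}
Note that $\mu(T_cF_2)$ is supported in the set of intersection points of action $c$.

\begin{proposition}[{\cite[Lem.~4.13 and the proof of Thm.~4.14]{Ike}}]\label{prp:local}
Let $C$ be a component of $L_1\cap L_2$ of action $c$, near which the intersection is clean. Then $\mu(T_cF_2)|_C\simeq\ell[-s(C)]$, where $\ell$ is a local system of rank one and the integer $s(C)$ does not depend on $\bfk$. For every local system $E$ on $M$, the natural morphism $\mu(T_cF_2)\otimes E\to\mu(T_cF_2^E)$ is an isomorphism on $C$. Likewise, $E\simto\mu(F_1^E)$ on $L_1$.
\end{proposition}

\begin{proof}
We explain why the computation in \cite{Ike} gives the statement in this form. At a point of $C$, a quantized contact transformation turns both sheaves into shifted constant sheaves on hypersurfaces. The stalk of $\mu hom$ is then a shift of $\RG_{\{\varphi\ge0\}}(\bfk)_0\simeq\bfk[-\lambda]$, where $\varphi$ is a quadratic form of index $\lambda$. The shift depends only on the Lagrangians and on the shifts of the simple sheaves $F_i$, which are defined over $\bZ$.

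Each step remains valid if the second sheaf is tensored with a vector space $V$, and $\RG_{\{\varphi\ge0\}}(V)_0\simeq V[-\lambda]$ naturally in $V$. This proves the claim about $E$. The last claim is the case $F_2=F_1$, where the identity trivializes $\mu(F_1)$.
\end{proof}

\section{Translation and microlocalization}\label{sec:translation}

For $F,G\in\cC$, define a compact subset of $\bR$ by
\[
S(F,G)=\{c\in\bR\mid\rMS(F)\cap T_c\rMS(G)\neq\emptyset\}.
\]
Statements of the following kind appear in \cite{Gu23,Ike}, and in \cite{KL} under the name Sato--Sabloff sequence. We need to apply them to cones, whose microsupports are singular, so we include a proof.

\begin{proposition}\label{prp:sato}
Let $F,G\in\cC$.
\begin{enumerate}
\item If $S(F,G)\subset(-\infty,0]$, then restriction gives an isomorphism $\Hom^*(F,G)\simto\Hom^*(F_+,G_+)$.
\item For $c<c'$ there is a natural morphism $T_cG\to T_{c'}G$ inducing the identity of $G_+$. If $S(F,G)\cap(c,c')=\emptyset$, it gives a long exact sequence, natural in $G$,
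\[
\cdots\to\Hom^j(F,T_cG)\to\Hom^j(F,T_{c'}G)\to H^j(\Omega_+;\mu hom(F,T_{c'}G))\to\cdots.
\]
\item If $S(F,G)\subset[0,+\infty)$, then $\Hom^*(F,G)\simto H^*(\Omega_+;\mu hom(F,G))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $I\subset\bR$ be a large bounded open interval, with coordinate $c$ and dual coordinate $\sigma$. Define $q,r\colon X\times I\to X$ by $q(x,t,c)=(x,t)$ and $r(x,t,c)=(x,t-c)$, and let $p\colon X\times I\to I$ be the projection. Set
\[
H=\cRHom(q^{-1}F,r^{-1}G),\qquad K=Rp_*H.
\]
We have $\sigma=0$ on $\MS(q^{-1}F)$ and $\sigma=-\tau<0$ on $\rMS(r^{-1}G)$. So these microsupports meet only in the zero-section, and every covector in $\MS(H)$ over $(x,t,c)$ has the form
\[
(\xi'-\xi,\tau'-\tau,-\tau'),\qquad (x,t;\xi,\tau)\in\MS(F),\quad(x,t-c;\xi',\tau')\in\MS(G).
\]
If such a covector is non-zero and its first two entries vanish, then $c\in S(F,G)$ and $\sigma<0$.

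Choose $t_0$ such that $F$ and all $T_cG$, $c\in I$, are locally constant on $\{t>t_0-1\}$. There is a distinguished triangle
\[
K'=Rp_*\RG_{\{t\le t_0\}}H\to K\to K_+\xrightarrow{+1},
\]
where $K_+$ is constant with stalk $\RHom(F_+,G_+)$. The map $p$ is proper on the support of $\RG_{\{t\le t_0\}}H$, and cutting at $t_0$ only adds multiples of $dt$ to the microsupport. Hence
\begin{equation}\label{eq:ssK}
\rMS(K)=\rMS(K')\subset S(F,G)\times\{\sigma<0\}.
\end{equation}
The triangle also shows that $K_c\simeq\RG(X;H|_{X\times\{c\}})$.

(b) Since $r^!G\simeq r^{-1}G[1]$, base change gives
\[
\RG_{\{c\}}(I;K)[1]\simeq\RHom(F,T_cG).
\]
The map $j=(r,q)\colon X\times I\to X\times X$ is non-characteristic for $\cRHom(q_2^{-1}F,q_1^!G)$, by the description of the covectors above. The functor $j^!\simeq j^{-1}\otimes\omega_j$ sends this object to $H[1]$. Therefore $H|_{X\times\{c\}}$ is the first term of \eqref{eq:sato} for the pair $(F,T_cG)$. We obtain a distinguished triangle
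\begin{equation}\label{eq:triK}
K_c\to\RHom(F,T_cG)\to\RG(\Omega_+;\mu hom(F,T_cG))\xrightarrow{+1}.
\end{equation}

(c) Since $\MS(K)\subset\{\sigma\le0\}$, for $c<c'$ we have morphisms
\begin{equation}\label{eq:zigzag}
\RG_{\{c\}}(I;K)[1]\xleftarrow{\sim}\RG((c,c');K)\xleftarrow{\sim}\RG((c,c'];K)\to K_{c'}.
\end{equation}
Composing with the first arrow of \eqref{eq:triK}, we get a map $\Hom^*(F,T_cG)\to\Hom^*(F,T_{c'}G)$. It is natural in $F$ and $G$ and commutes with restriction to $\{t>t_0\}$. By the Yoneda lemma, it is composition with a morphism $T_cG\to T_{c'}G$ inducing the identity of $G_+$. If $S(F,G)\cap(c,c')=\emptyset$, then $K$ is constant on $(c,c')$ by \eqref{eq:ssK}, so the last arrow of \eqref{eq:zigzag} is an isomorphism. This proves (ii).

(d) For $c\ll0$, the object $T_cG$ is locally constant near the support of $F$. Then $\cRHom(F,T_cG)$ has microsupport in $\{\tau\le0\}$ and vanishes for $t\ll0$. The microlocal Morse lemma for the function $t$ gives $\RHom(F,T_cG)=0$. Now (iii) follows from (ii) with $c'=0$.

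For $c\gg0$, the object $F$ is locally constant near the support of $T_cG$. Then $\cRHom(F,T_cG)$ has microsupport in $\{\tau\ge0\}$, and the microlocal Morse lemma for $-t$ gives $\RG_{\{c\}}(I;K')=0$. Under the assumption of (i), $K'$ is constant on $I\cap(0,+\infty)$, hence zero there. The first isomorphism of \eqref{eq:zigzag}, applied to $K'$, gives $\RG_{\{0\}}(I;K')=0$. This proves (i).
\end{proof}

\section{Complements of extremal components}\label{sec:complement}

Put $S=S(F_1,F_2)=f_{21}(L_1\cap L_2)$, $a=\min S$ and $b=\max S$. Since $L_i$ is embedded, $S(F_i,F_i)=\{0\}$. Cleanness is not assumed until Subsection~\ref{subsec:clean}.

\subsection{The cone of a canonical morphism}

Suppose that $S(F,G)\subset(-\infty,0]$ and $F_+=G_+$. By Proposition~\ref{prp:sato}(i), there is a unique morphism $F\to G$ inducing the identity of $F_+$. We call it \emph{canonical}. By uniqueness, the morphisms $T_cF_2^E\to T_{c'}F_2^E$ of Proposition~\ref{prp:sato}(ii) are canonical. We also have canonical morphisms
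\[
T_aF_2\xrightarrow{\ e'\ }F_1\xrightarrow{\ e\ }T_bF_2.
\]
If $a=b$, uniqueness shows that $e$ and $e'$ are mutually inverse, so that $L_1=L_2$. From now on we assume $L_1\ne L_2$, and hence $a<b$.

Set $A=\mu(T_aF_2)$ and $B=\mu(T_bF_2)$. Applying $\mu$ to $e'$ and $e$ gives morphisms on $L_1$,
\[
A\xrightarrow{\ u\ }\bfk_{L_1}\xrightarrow{\ v\ }B.
\]
Define $Q\in\cC$ by a distinguished triangle
\begin{equation}\label{eq:Q}
T_aF_2\xrightarrow{\ e'\ }F_1\xrightarrow{\ \iota\ }Q\xrightarrow{+1}.
\end{equation}
Then $Q_+=0$ and $\rMS(Q)\subset\Lambda_1\cup T_a\Lambda_2$. Hence $S(F_1,Q^E)\subset S-a\subset[0,+\infty)$ for every local system $E$ on $M$, and Proposition~\ref{prp:sato}(iii) gives
\begin{equation}\label{eq:mQ}
m_{Q^E}\colon\Hom^*(F_1,Q^E)\simto H^*(L_1;\mu(Q^E)).
\end{equation}

\subsection{Intersections with two action values}

\begin{proposition}\label{prp:two}
Assume that $S=\{a,b\}$, and let $E$ be a local system on $M$. Then there is a morphism $w\colon\mu(Q^E)\to\mu(T_bF_2^E)$ that satisfies $w\circ\mu(\iota^E)=\mu(e^E)$ and induces an isomorphism on $H^*(L_1;\,\cdot\,)$.
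\end{proposition}

\begin{proof}
Choose $c\in(a,b)$ and let $D$ be a cone of the canonical morphism $T_cF_2\to T_bF_2$. The left square below commutes by uniqueness of canonical morphisms, so it extends to a morphism of distinguished triangles:
\[
\begin{array}{cccccc}
T_aF_2&\xrightarrow{\ e'\ }&F_1&\xrightarrow{\ \iota\ }&Q&\xrightarrow{+1}\\[2pt]
\big\downarrow&&\big\downarrow{\scriptstyle e}&&\big\downarrow{\scriptstyle h}&\\[2pt]
T_cF_2&\longrightarrow&T_bF_2&\longrightarrow&D&\xrightarrow{+1}.
\end{array}
\]
Tensor the diagram with $E$ and apply $\Hom^*(F_1,\,\cdot\,)$. The left vertical arrow becomes an isomorphism by Proposition~\ref{prp:sato}(ii), since $S\cap(a,c]=\emptyset$. The middle one becomes an isomorphism because both sides restrict isomorphically to $H^*(M;E)$, by Proposition~\ref{prp:sato}(i). By the five lemma,
\begin{equation}\label{eq:h}
\Hom^*(F_1,Q^E)\simto\Hom^*(F_1,D^E).
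\end{equation}

Next, let $0<\varepsilon<c-a$. Since $S\cap(c-\varepsilon,b-\varepsilon]=\emptyset$, Proposition~\ref{prp:sato}(ii) gives $\Hom^*(F_1,T_{-\varepsilon}D^E)=0$. Moreover,
\[
S(F_1,D^E)\subset\{a-b,\ a-c,\ 0,\ b-c\}
\]
does not meet $(-\varepsilon,0)$. Applying Proposition~\ref{prp:sato}(ii) to $D^E$ and this interval, we find that $m_{D^E}$ is an isomorphism.

By \eqref{eq:mQ}, \eqref{eq:h} and the naturality of $m$, the morphism $\mu(h^E)$ induces an isomorphism on $H^*(L_1;\,\cdot\,)$. Finally, $\mu(T_cF_2^E)=0$ because $c\notin S$, and so $\mu(T_bF_2^E)\simto\mu(D^E)$. We take $w=\mu(h^E)$ under this identification.
\end{proof}

\subsection{Clean intersections with two components}\label{subsec:clean}

\begin{theorem}\label{thm:main}
Assume that $L_1$ and $L_2$ intersect cleanly in exactly two components $C$ and $C'$. Let $L$ be $L_1$ or $L_2$, and put $\pi=\pi_1(L)$. Then
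\[
H_*(L\setminus C,C';\bZ[\pi])=0=H_*(L\setminus C',C;\bZ[\pi]).
\]
\end{theorem}

\begin{proof}
By symmetry we may take $L=L_1$. As $L_1\ne L_2$, we have $a<b$, and we may suppose that $C$ has action $a$ and $C'$ has action $b$. Both components have dimension less than $n$, since $L$ is connected. Put $d=\codim C\ge1$. By Proposition~\ref{prp:local},
\[
A\simeq\ell[-s],\qquad B\simeq\ell'[-s'],
\]
where $\ell$ and $\ell'$ are local systems of rank one on $C$ and $C'$, and $s,s'$ do not depend on $\bfk$. Let $\mathrm{or}$ be the orientation sheaf of the normal bundle of $C$, so that $\RG_C(\bfk_L)\simeq\mathrm{or}[-d]$. Then we can regard $u$ and $v$ as classes
\[
u\in H^{s-d}(C;\ell^\vee\otimes\mathrm{or}),\qquad v\in H^{-s'}(C';\ell').
\]
Proposition~\ref{prp:two} and \eqref{eq:Q} give a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^{j-s}(C;\ell\otimes E)\xrightarrow{u}H^j(L;E)\xrightarrow{v}H^{j-s'}(C';\ell'\otimes E)\to\cdots.
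\end{equation}

(a) We show that $u$ and $v$ are non-zero over every field. If $v=0$, then $1\in H^0(L;\bfk)$ lies in the image of $u$. This is impossible, because $u$ factors through $H^0_C(L;\bfk)=0$. If $u=0$, then $v$ is injective on $H^n(L;E)$ for every $E$. But $v$ factors through $H^n(C';E)=0$, while $H^n(L;E)\ne0$ when $E$ is the orientation sheaf of $L$. Thus $u,v\neq0$. In particular, $s\ge d$ and $s'\le0$.

(b) We show that $s'=0$ and $s=d$. For this we may take $\bfk=\bF_2$ and $E$ constant, and then $\ell$ and $\ell'$ are constant. If $s'<0$, the non-zero group $H^0(C')$ lies in \eqref{eq:les} between $H^{s'}(L)=0$ and $H^{s'+1-s}(C)=0$. Hence $s'=0$. If $s>d$, put $j=s+n-d>n$. The non-zero group $H^{n-d}(C)$ then lies between $H^{j-1}(C')=0$ and $H^j(L)=0$. Hence $s=d$.

(c) Let $\bfk$ be arbitrary again. By (a) and (b), $u$ and $v$ are non-zero morphisms between local systems of rank one on connected manifolds. So they induce isomorphisms
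\[
A\simto\RG_C(\bfk_L),\qquad\bfk_{C'}\simto B.
\]
Let $i\colon L\setminus C\to L$ be the inclusion. The first isomorphism identifies $\mu(\iota^E)$ with the adjunction morphism $E\to Ri_*i^{-1}E$. The second identifies $\mu(e^E)$ with the restriction $E\to E_{C'}$.

A morphism to $E_{C'}$ is determined by its restriction to $C'$, and near $C'$ the morphism $E\to Ri_*i^{-1}E$ is an isomorphism. Therefore the morphism $w$ of Proposition~\ref{prp:two} is the restriction $Ri_*i^{-1}E\to E_{C'}$. We conclude that
\begin{equation}\label{eq:res}
H^*(L\setminus C,C';E)=0
\end{equation}
for every field $\bfk$ and every local system $E$ of $\bfk$-vector spaces on $L$.

(d) Let $P_*$ be the relative chain complex of the preimage of $(L\setminus C,C')$ in the universal cover of $L$. It is a complex of free $\bZ[\pi]$-modules. Taking $E=\Hom_\bfk(\bfk[\pi],\bfk)$ in \eqref{eq:res}, we see that $P_*\otimes\bfk$ is acyclic for every field $\bfk$. Hence $P_*$ is acyclic, which is the first assertion. Being free and bounded below, it is also contractible.

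Let $W$ be the complement of disjoint open tubular neighborhoods of $C$ and $C'$, and write $\partial W=\Sigma\sqcup\Sigma'$ accordingly. By excision, $H^*(W,\Sigma')$ vanishes with coefficients in any $\bZ[\pi]$-module. Poincar\'e--Lefschetz duality gives $H_*(W,\Sigma;\bZ[\pi])=0$, which is the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
We keep the notation of (d). By the assumption on the codimensions, $\pi_1(W)\simeq\pi$ and $\pi_1(\Sigma)\simeq\pi_1(C)$. By Theorem~\ref{thm:main}, the preimage of $\Sigma$ in the universal cover of $W$ has the homology of that cover. In particular it is connected and has $H_1=0$. So $\pi_1(\Sigma)\to\pi_1(W)$ is surjective with perfect kernel, and hence is an isomorphism. By Whitehead's theorem, $\Sigma\to W$ is a homotopy equivalence. The same holds for $\Sigma'$.

Under the further assumptions, the $s$-cobordism theorem gives $W\cong\Sigma\times[0,1]$. The required function is the squared fiber norm near $C$, a constant minus the squared fiber norm near $C'$, and a monotone function of the collar coordinate in between.
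\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
The manifold $L$ is a homotopy sphere. If $d=1$, then $L\setminus C$ is disconnected. If $d=2$, then $H_1(L\setminus C;\bZ)\simeq\bZ$ by Alexander duality. Both contradict Theorem~\ref{thm:main}, as $C'$ is connected and simply connected. So $d\ge3$, and similarly $d'\ge3$.

By Corollary~\ref{cor:disk}, $L$ is a double disk bundle over $C$ and $C'$. Changing the gluing map on a disk has the effect of a connected sum with an arbitrary homotopy sphere. Hence the standard $S^n$ is a double disk bundle over $C$ and $C'$ too. For such a decomposition of $S^n$ with orientable bases, M\"unzner's theorem~\cite{Mu} (see also \cite{GH}) states that $2(n-1)/(d+d'-2)$ is $1$, $2$, $3$, $4$ or $6$, and that the homology of each base is free of this rank.
\end{proof}

\subsection{Degenerate intersections}\label{subsec:degenerate}

In this subsection $\bfk=\bF_2$. Let $C$ be the set of intersection points of least action $a$. We say that $C$ is a \emph{minimum} of $(L_1,L_2)$ if
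\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $C$ is connected, the intersection is clean near $C$, and $s(C)=\codim C$;
\item the restriction $\Hom^n(F_1,T_aF_2)\to H^n(M;\bF_2)$ is non-zero, that is, $a$ is the spectral invariant of the top cohomology class.
\end{enumerate}
These conditions hold when $L_1$ is the zero-section, $L_2$ is the graph of $d\varphi$, and $\varphi$ attains its least value on a connected Morse--Bott critical submanifold.

\begin{theorem}\label{thm:cup}
Assume that $C$ is a minimum and that $(L_1\cap L_2)\setminus C$ is finite. Then the action takes at least $\cl(L_1\setminus C)+1$ values on this set.
\end{theorem}

\begin{proof}
By Proposition~\ref{prp:sato}(i) and (iii), the map in (2) is identified with the map $H^n(L_1;A)\to H^n(L_1)$ induced by $u$. So $u\ne0$, and (1) shows that $A\simto\RG_C(\bfk_{L_1})$. Hence $\mu(Q)\simeq Ri_*\bfk$, where $i\colon L_1\setminus C\to L_1$ is the inclusion. By \eqref{eq:mQ},
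\[
V_0:=\Hom^*(F_1,Q)\simeq H^*(L_1\setminus C),
\]
and $\iota$ corresponds to $1$. An element $\beta\in\Hom^*(Q,Q)$ acts on $V_0$ as multiplication by the class
\[
\mu(\beta)\in\Hom^*(Ri_*\bfk,Ri_*\bfk)=H^*(L_1\setminus C).
\]
We have $S(T_aF_2,Q)\subset(-\infty,0]$ and $Q_+=0$, so $\Hom^*(T_aF_2,Q)=0$ by Proposition~\ref{prp:sato}(i). By \eqref{eq:Q}, the map $\beta\mapsto\beta\circ\iota$ is therefore a bijection onto $V_0$. Thus every class in $H^*(L_1\setminus C)$ is of the form $\mu(\beta)$.

Write $S-a=\{0=c_0<c_1<\dots<c_r\}$ and $V_j=\Hom^*(F_1,T_{c_j}Q)$. Then $V_r=0$ by Proposition~\ref{prp:sato}(i). For $j\ge1$, Proposition~\ref{prp:sato}(ii) gives an exact sequence of $\Hom^*(Q,Q)$-modules
\[
H^{*-1}(L_1;\mu(T_{c_j}Q))\to V_{j-1}\to V_j.
\]
The first term is a finite sum of stalks of $\mu hom(F_1,T_{c_j}Q)$ at points $p\in\Lambda_1$. Such a point does not lie in $T_{c_j}\Lambda_1$, so $T_{c_j}Q$ is isomorphic in $\Db(X;p)$ to the simple sheaf $T_{a+c_j}F_2[1]$. By \eqref{eq:stalk}, every $\beta$ of positive degree becomes zero in $\Db(X;p)$. Hence $\beta$ annihilates the kernel of $V_{j-1}\to V_j$.

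By descending induction on $j$, a product of $r-j$ elements of positive degree annihilates $V_j$. For $j=0$, this says that $\cl(L_1\setminus C)<r$.
\end{proof}

\section{Clean intersections along links in dimension three}\label{sec:link}

We first merge two critical points of a function into a circle, with control of the differential. We then perform this operation in two different cotangent charts.

\subsection{Merging two critical points (\cite{As})}

\begin{lemma}\label{lem:merge}
Let $f$ be a function on an orientable Riemannian $3$-manifold, with non-degenerate critical points $p$ and $q$ of indices $1$ and $2$. Suppose that they are joined by an embedded arc $\gamma$ in a level set of $f$, which contains no other critical point and is a ray in Morse coordinates near each end. Let $\varepsilon>0$. Then, in any sufficiently small neighborhood of $\gamma$, a compactly supported modification of $f$ gives a function $k$ such that
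\begin{enumerate}
\item the critical set of $k$ in this neighborhood is one Morse--Bott circle;
\item at every point, $dk$ is within $\varepsilon$ of the segment $\{s\,df\mid0\le s\le2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $f|_\gamma=0$. Choose a gradient-like vector field $Y$ that is standard near $p$ and $q$. Let $N$ be a small compact neighborhood of $\gamma$ in $f^{-1}(0)$, made of double cones at $p$ and $q$ and a band along $\gamma$. Let $B(N,\delta)$ be the union of the pieces of trajectories in $\{|f|\le\delta\}$ that meet $N$ or converge to it. For small $\delta$, it is a cobordism with product vertical boundary. Its lower boundary is the disjoint union of a disk and an annulus. It has a $1$-handle joining the disk to the annulus, and a $2$-handle attached along a core of the annulus that misses the $1$-handle.

Attach instead a round handle $S^1\times D^1\times D^1$ along a circle in the disk and a core of the annulus. This amounts to a $1$-handle, followed by a $2$-handle along the band sum of the two circles over the $1$-handle. As the first circle bounds a disk, this band sum is isotopic to a core of the annulus missing the $1$-handle. So we obtain the same cobordism; this is Asimov's lemma. Hence $B(N,\delta)$ carries a function that equals $f$ near the boundary and whose critical set is one Morse--Bott circle.

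To arrange (ii), choose a smaller neighborhood $N'$ of the same form. Fix a function $0\le\chi\le1$ on $B(N,\delta_0)$ that is constant along trajectories, equals $1$ on $B(N',\delta_0)$, and vanishes near the vertical boundary. For $\delta<\delta_0$ and $0<\lambda<1$, choose $\theta\colon\bR\to\bR$ with $0<\theta'\le2$ such that $\theta(t)=\lambda t$ for $|t|\le\delta/4$ and $\theta(t)=t$ for $|t|\ge\delta$. Put $k_1=f+\chi\,(\theta(f)-f)$. Then
\[
dk_1=(1-\chi+\chi\theta'(f))\,df+(\theta(f)-f)\,d\chi.
\]
Evaluating on $Y$ shows that $k_1$ has no new critical points. The last term has norm less than $\varepsilon$ if $\delta$ is small, uniformly in $\lambda$. Fix such a $\delta$. On $B(N',\delta/4)$ we have $k_1=\lambda f$. Replace it there by $\lambda k'$, where $k'$ is a function on $B(N',\delta/4)$ as in the previous paragraph. For small $\lambda$, the result satisfies (ii).
\end{proof}

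\subsection{Construction of the Lagrangian}

\begin{theorem}\label{thm:link}
Let $M$ be orientable of dimension $3$. Then there is a compactly supported Hamiltonian diffeomorphism of $T^*M$ under which the image of the zero-section meets the zero-section cleanly in a disjoint union of circles.
\end{theorem}

\begin{proof}
(a) A Heegaard splitting of genus $l+1$ gives a Morse--Bott function $g$ on $M$ with connected level sets and the following critical set:
\begin{itemize}
\item a circle of minima with value $-300$ and a circle of maxima with value $1$;
\item points $p_1,\dots,p_l$ of index $1$, with distinct values $c_1,\dots,c_l\in[-2,-1]$;
\item points $q_1,\dots,q_l$ of index $2$, with value $0$.
\end{itemize}
Near $q_j$, write $g=h_0(y)-z^2$, where $h_0(y)=y_1^2-y_2^2$. We claim that for small $\delta$, these charts extend to disjoint embeddings of
\[
P=\{|y_1|\le\delta,\ -\delta\le y_2\le2,\ |z|\le14\}
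\]
on which $g=h_0(y)-z^2$.

Take a generic gradient-like field that is standard in the charts. In a level just below $0$, the descending circle of $q_j$ meets the ascending manifolds of the points of index $1$ in a finite set. Alter the field in a slightly lower slab by an isotopy of the level surface. In this way we move the finite set off the closed half-circle $\{y_2\ge0\}$. The trajectories through a neighborhood of this half-circle then descend to the circle of minima. For small $\delta$, each point of $P$ either lies in the original chart or lies on a model trajectory through this neighborhood. Since $h_0-z^2\ge-200$ on $P$, we can extend the chart along trajectories, preserving the value of the function. This proves the claim. We denote the images by $P_j$.

(b) Modify $h_0$ in a small disk around $(0,\sqrt{-c_j})$ by creating a saddle $u_j$ and a maximum $v_j$, and then raise the maximum. We obtain a function $h_j$ with
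\[
h_j(u_j)=c_j,\qquad h_j(v_j)=0,\qquad|h_j-h_0|<3.
\]
The level set $\{h_j=c_j\}$ consists of an arc through $u_j$ from $\{y_1=-\delta\}$ to $\{y_1=\delta\}$, and a loop at $u_j$ around $v_j$. Let $\gamma_j'$ be the part of this arc from $u_j$ to $\{y_1=\delta\}$. Choose an embedded arc $\alpha_j$ from the origin to $v_j$ that is disjoint from $\gamma'_j$, satisfies $-3<h_j<0$ in its interior, and is a ray in Morse coordinates near each end.

Let $\beta(z)$ be a cut-off function that equals $1$ for $|z|\le12$, vanishes for $|z|\ge13$, and satisfies $|\beta'|\le2$. Define $g'$ to be
\[
h_0+\beta(z)(h_j-h_0)-z^2
\]
on $P_j$, and to be $g$ elsewhere. On $P_j$, the derivative $\partial_zg'$ vanishes only for $z=0$. So the only new critical points are $(u_j,0)$, of index $2$ and value $c_j$, and $(v_j,0)$, of index $3$ and value $0$.

(c) The level set $\{g=c_j\}$ is connected, and the sets $P_1,\dots,P_l$ meet it in disjoint closed disks. So we can extend $\gamma_j'\times\{0\}$, outside these disks, to an arc $\gamma_j\subset\{g'=c_j\}$ that ends at $p_j$. Choose an open neighborhood $U_j$ of $\alpha_j$ so small that the closure of $U_j\times(-12,12)$ misses $\gamma_1,\dots,\gamma_l$.

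Apply Lemma~\ref{lem:merge} along each $\gamma_j$, away from these closures. This gives a function $g''$ in which each pair $p_j,(u_j,0)$ has been replaced by a circle. Its only isolated critical points are $q_j$ and $(v_j,0)$, and $g''=h_j-z^2$ on $U_j\times(-12,12)$. The graph of $dg''$ is Hamiltonian isotopic to the zero-section.

(d) It remains to merge $q_j$ with $(v_j,0)$. Their indices for $g''$ are $2$ and $3$, so we change the chart. Consider the symplectomorphism of $T^*(U_j\times\bR)$ given by
\[
\psi(y,z;\eta,\zeta)=(y,z+\zeta;\eta,\zeta).
\]
It fixes the zero-section pointwise, and it maps the graph of $d(h_j-z^2)$ to the graph of $df$, where $f=h_j+z^2$. For $f$, the two critical points have indices $1$ and $2$. They are joined in $f^{-1}(0)$ by the arc
\[
\bigl\{(y,\sqrt{-h_j(y)})\bigm|y\in\alpha_j\bigr\}\subset U_j\times(-2,2).
\]
Lemma~\ref{lem:merge} with $\varepsilon=1$ gives a function $k$ on $U_j\times\bR$ whose critical set is one Morse--Bott circle. It equals $f$ outside a compact subset of $U_j\times(-2,2)$, and $|\partial_zk|\le9$ on this subset.

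For $s\in[0,1]$, let $N_s$ be the image under $\psi^{-1}$ of the graph of $d((1-s)f+sk)$. The modified part of this graph satisfies $|z|<2$ and $|\zeta|\le9$, hence $|z-\zeta|<11$. Thus $(N_s)$ is an exact isotopy of embedded Lagrangians that is constant outside a compact subset of $T^*(U_j\times(-12,12))$. In this open subset of $T^*M$, the Lagrangian $N_0$ is the whole graph of $dg''$. So we may replace it by $N_s$, for all $j$ at once.

We obtain an exact isotopy of compact embedded Lagrangians in $T^*M$, which extends to a compactly supported Hamiltonian isotopy. At $s=1$, each pair $q_j,(v_j,0)$ has been replaced by a circle of clean intersection. No isolated intersection points remain.
\end{proof}

\end{document}
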